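\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\lra}{\longrightarrow}

\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}

\begin{document}
\title{Density at points of low degree in the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Le Donne and Magnani:
the Riemannian measure of a $C^{1,1}$ curve or surface of degree $d$ in the Engel
group has infinite $d$-dimensional density at every point of degree less than $d$.
A single estimate covers both dimensions and all degrees.
It uses neither coordinates on the group nor the bracket relations.
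\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Geometric Measure Theory in stratified groups is to find
the Hausdorff measure of a smooth submanifold with respect to a homogeneous distance.
The relevant dimension, which goes back to 0.6~B of \cite{Gr}, is the degree $d$
of the submanifold.

Magnani and Vittone, \cite{MagVit}, computed the spherical measure $\cS^d$ of a
$C^{1,1}$ submanifold, provided that its points of degree less than $d$ form an
$\cS^d$-null set. This negligibility is known for $C^{1,1}$ submanifolds of two step
groups, \cite{Mag10}, for $C^1$ curves, \cite{KorMag}, and for $C^1$ transversal
submanifolds, \cite{MTV}. In the Engel group, Le Donne and Magnani deduced it from
the pointwise limit \eqref{limit} below, which is Theorem~1 of \cite{LeDMag}.
The purpose of this note is to give a simpler proof of that theorem.

\begin{The}\label{main}
In the Engel group, consider a $C^{1,1}$ submanifold $\Sigma$ of dimension
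$p\in\{1,2\}$ and degree $d$, and a point $x\in\Sigma$ such that $d_\Sigma(x)<d$.
Then there is $c>0$ such that $\mu_p(\Sigma\cap D_{x,r})\geq c\,r^{d-1/2}$
for all $0<r\leq1$. In particular,
\begin{equation}\label{limit}
\lim_{r\to0^+}\frac{\mu_p(\Sigma\cap D_{x,r})}{r^d}=+\infty.
\end{equation}
\end{The}

Here $\mu_p$ is the Riemannian measure of $\Sigma$, the integer $d_\Sigma(x)$ is the
pointwise degree and $D_{x,r}$ is a closed ball of an arbitrary homogeneous distance.

The proof in \cite{LeDMag} writes $\Sigma$ as a graph in explicit coordinates, with a
list of normal forms depending on $p$ and $d_\Sigma(x)$. In the preprint version, these
are examined in five propositions, one of which needs the system of PDEs satisfied by
surfaces of degree three. The case $d=5$, $d_\Sigma(x)=4$ is not among them, since
negligibility for $d=5$ is quoted from \cite{Mag06}. Recently, Corni, Essebei and
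Magnani, \cite{CEM}, included a proof of negligibility for $C^{1,\alpha}$ surfaces,
written in another system of coordinates.

We replace this analysis with one choice of exponents. The degree $d_\Sigma(x)$ is the
sum of the degrees $b_i$ of the vectors of a suitable basis of $T_x\Sigma$.
Let $s$ be the largest degree of a vector tangent to $\Sigma$ at any of its points,
and set
\[
a_i=\max\{b_i,s/2\}.
\]
We show that a local parametrization of $\Sigma$ sends a rectangle with sides of order
$r^{a_i}$ into $D_{x,r}$. The exponent $s/2$ makes all second order errors at most of
size $r^s$, which is enough in the directions of degree at most $s$.
The remaining directions need no estimate, because we bound the velocity
of curves in $\Sigma$ in a left invariant frame, rather than the coordinates of
their points, and the velocity has no component of degree larger than $s$.
It then remains to observe that the sum of the $a_i$'s is less than $d$.

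Several ingredients come from earlier work. Lower bounds obtained by inscribing a
rectangle in the preimage of a ball appear in \cite{LeDMag} and \cite{Mag10},
and the adapted basis is that of \cite{MagVit}. The closest argument is due to
Korte and Magnani, \cite{KorMag}, who prove \eqref{limit} for $C^1$ curves in all
graded groups. For $p=1$, they distinguish the same three ranges of degrees as in
\eqref{three} below, and treat the highest one by induction on graded coordinates.
Describing balls by weighted bounds on velocities is an idea of
Nagel, Stein and Wainger, \cite{NSW}. What we add is the use of the integer $s$ and of
the exponents $a_i$, which allow one such bound to settle all cases together.
The proof of Theorem~\ref{main} does not rely on any result of these papers.

As in \cite{LeDMag}, a standard covering argument, see Lemma~\ref{density}, gives
the following

\begin{Cor}\label{negl}
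If $\Sigma$ is a $C^{1,1}$ curve or surface of degree $d$ in the Engel group, then
$\cS^d\big(\{x\in\Sigma\mid d_\Sigma(x)<d\}\big)=0$.
\end{Cor}

This is condition (1.5) of \cite{MagVit}, under which the area formula (1.4) of that
paper holds. Remarks~\ref{groups} and \ref{holder} explain why the same proof works
in every graded group of step at most three, and for $C^{1,\alpha}$ regularity
with $\alpha>1/2$.

\section{Notation and elementary facts}

The Engel group $\E$ is the connected, simply connected Lie group whose Lie algebra
has a basis of left invariant vector fields $X_1,\ldots,X_4$ with $[X_1,X_2]=X_3$,
$[X_1,X_3]=X_4$ and no other nontrivial bracket. The field $X_j$ has degree $d_j$,
where
\[
(d_1,d_2,d_3,d_4)=(1,1,2,3).
\]
For $r>0$, the dilation $\delta_r$ is the automorphism of $\E$ such that
$(\delta_r)_*X_j=r^{d_j}X_j$. We denote the unit element by $0$.

We fix a homogeneous distance $\rho$, that is, a continuous and left invariant distance
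with $\rho(\delta_rx,\delta_ry)=r\rho(x,y)$, and we set
$D_{x,r}=\{y\in\E\mid\rho(x,y)\leq r\}$. The spherical measure $\cS^d$ is built from
these balls, giving $D_{x,r}$ the size $r^d$. Lengths and the measure $\mu_p$ refer to
the Riemannian metric for which $(X_1,\ldots,X_4)$ is an orthonormal frame.
Any other Riemannian metric gives a locally comparable measure, so this choice does
not affect our statements.

The next lemma is all that Theorem~\ref{main} requires of the distance.

\begin{Lem}\label{path}
There is $\ep>0$ with the following property. If $r>0$ and $\gamma:[0,1]\lra\E$ is a
$C^1$ curve such that
\[
\dot\gamma=\sum_j h_j\,X_j(\gamma)\quad\mbox{with}\quad |h_j|\leq\ep\,r^{d_j}
\quad\mbox{for all $j$},
\]
then $\rho\big(\gamma(0),\gamma(1)\big)\leq r$.
\end{Lem}
{\sc Proof.}
Since $\rho$ is continuous, $D_{0,1}$ contains the closed Riemannian ball of center
$0$ and radius $2\ep$, for some $\ep>0$. The curve
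$\sigma=\delta_{1/r}\big(\gamma(0)^{-1}\gamma\big)$ starts at $0$ and has velocity
$\sum_jr^{-d_j}h_jX_j(\sigma)$, so its length is at most $2\ep$. Hence
$\rho\big(\gamma(0),\gamma(1)\big)=r\rho\big(0,\sigma(1)\big)\leq r$.
\qed
\vskip.2cm

The following well known fact, compare 2.10.19 of \cite{Fed}, serves only to pass from
Theorem~\ref{main} to Corollary~\ref{negl}.

\begin{Lem}\label{density}
Let $Z$ be a subset of a $p$-dimensional $C^1$ submanifold $\Sigma$ of $\E$ and let
$d>0$. If \eqref{limit} holds at every $x\in Z$, then $\cS^d(Z)=0$.
\end{Lem}
{\sc Proof.}
Recall that $\rho$ induces the topology of $\E$. Countably many open sets $V\subset\E$
with $\mu_p(\Sigma\cap V)<\infty$ cover $\Sigma$. Fix one of them and let $M>0$.
Each $x\in Z\cap V$ is the center of a ball $D_{x,r}\subset V$ with $r<1/M$ and
$\mu_p(\Sigma\cap D_{x,r})\geq Mr^d$. The $5r$-covering lemma selects countably many
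disjoint balls $D_{x_k,r_k}$ of this kind such that the balls $D_{x_k,5r_k}$ cover
$Z\cap V$. Then $\sum_k(5r_k)^d\leq5^d\mu_p(\Sigma\cap V)/M$, and we let $M\to\infty$.
\qed

\section{Degree of tangent vectors and of submanifolds}

A nonzero $p$-vector at a point of $\E$ can be written as
\[
\tau=\sum_{j_1<\cdots<j_p}\tau_{j_1\ldots j_p}\,X_{j_1}\wedge\cdots\wedge X_{j_p}.
\]
Its degree $\deg(\tau)$ is the largest sum $d_{j_1}+\cdots+d_{j_p}$ for which
$\tau_{j_1\ldots j_p}\neq0$. For $p=1$, this defines the degree of a vector.
If $\Sigma$ is a $p$-dimensional $C^1$ submanifold and $(v_1,\ldots,v_p)$ is any
basis of $T_x\Sigma$, then
\[
d_\Sigma(x)=\deg(v_1\wedge\cdots\wedge v_p)\qquad\mbox{and}\qquad
d=\max_{y\in\Sigma}d_\Sigma(y)
\]
are the pointwise degree at $x$ and the degree of $\Sigma$.

\begin{Lem}\label{basis}
For every $x\in\Sigma$ there is a basis $(v_1,\ldots,v_p)$ of $T_x\Sigma$ such that
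\[
d_\Sigma(x)=\deg(v_1)+\cdots+\deg(v_p).
\]
\end{Lem}
{\sc Proof.}
By Gaussian elimination, we choose the basis so that the last nonzero component of
$v_i$ is along $X_{j_i}$, with $j_1<\cdots<j_p$. Thus $\deg(v_i)=d_{j_i}$.
The expansion of $v_1\wedge\cdots\wedge v_p$ only contains terms
$X_{k_1}\wedge\cdots\wedge X_{k_p}$ with $k_i\leq j_i$ for all $i$, whose degree is at
most $d_{j_1}+\cdots+d_{j_p}$. The term $X_{j_1}\wedge\cdots\wedge X_{j_p}$ arises
exactly once, with nonzero coefficient.
\qed
\vskip.2cm

We call such a basis {\em adapted}. We also introduce the integer
\begin{equation}\label{defs}
s=\max\big\{\deg(v)\mid y\in\Sigma,\ v\in T_y\Sigma,\ v\neq0\big\}\leq3.
\end{equation}
At a point $y$ where this maximum is attained, every basis of $T_y\Sigma$ contains a
vector of degree $s$. Taking an adapted one, we get
\begin{equation}\label{ds}
d\geq d_\Sigma(y)\geq s+p-1.
\end{equation}

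\section{Curves and surfaces in the Engel group}

Theorem~\ref{main} will follow from an estimate that holds at every point of $\Sigma$,
whatever its degree.

\begin{Pro}\label{lower}
Let $\Sigma$ be a $p$-dimensional $C^{1,1}$ submanifold of $\E$ and let $s$ be as in
\eqref{defs}. Given $x\in\Sigma$ and a basis $(v_1,\ldots,v_p)$ of $T_x\Sigma$, set
\[
b_i=\deg(v_i),\qquad a_i=\max\{b_i,s/2\},\qquad a=a_1+\cdots+a_p.
\]
Then there is $c>0$ such that $\mu_p(\Sigma\cap D_{x,r})\geq c\,r^a$ for all
$0<r\leq1$.
\end{Pro}
{\sc Proof.}
Let $\phi$ be a $C^{1,1}$ local parametrization of $\Sigma$ with $\phi(0)=x$.
After a linear change of parameters, $\der_i\phi(0)=v_i$. We write
\[
\der_i\phi(u)=\sum_jc_{ij}(u)\,X_j\big(\phi(u)\big).
\]
By the definitions of $b_i$ and $s$, we have $c_{ij}(0)=0$ if $d_j>b_i$, and
$c_{ij}\equiv0$ if $d_j>s$. Put $|u|=\max_i|u_i|$. On a small cube $\{|u|\leq\eta\}$,
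the functions $c_{ij}$ are bounded by some $L>0$ and $L$-Lipschitz, and the Riemannian
Jacobian of $\phi$ satisfies $J\phi\geq1/L$. Decreasing $\eta$, we assume that
$\eta\leq1$ and $pL\eta\leq\ep$, with $\ep$ as in Lemma~\ref{path}.

For $0<r\leq1$, this cube contains the rectangle
\[
R_r=\big\{u\in\R^p\mid |u_i|\leq\eta\,r^{a_i}\ \mbox{for all $i$}\big\}.
\]
If $u\in R_r$, then $|u_i|\leq\eta\,r^{b_i}$ and $|u|\leq\eta\,r^{s/2}$.
Hence for $0\leq t\leq1$ we have
\begin{equation}\label{three}
|u_i\,c_{ij}(tu)|\leq
\left\{\begin{array}{ll}
L|u_i|\leq L\eta\,r^{b_i} & \mbox{if $d_j\leq b_i$},\\[2pt]
L|u|^2\leq L\eta\,r^{s} & \mbox{if $b_i<d_j\leq s$},\\[2pt]
0 & \mbox{if $d_j>s$},
\end{array}\right.
\end{equation}
and each of these bounds is at most $L\eta\,r^{d_j}$. The velocity of the curve
$\gamma(t)=\phi(tu)$ has components $h_j(t)=\sum_iu_i\,c_{ij}(tu)$, so
$|h_j|\leq\ep\,r^{d_j}$. By Lemma~\ref{path}, $\phi(u)=\gamma(1)$ belongs to $D_{x,r}$.
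We conclude that
\[
\mu_p(\Sigma\cap D_{x,r})\geq\int_{R_r}J\phi(u)\,du\geq\frac{(2\eta)^p}{L}\;r^a.
\]
\qed
\vskip.2cm

\noindent
{\sc Proof of Theorem~\ref{main}.}
We apply Proposition~\ref{lower} to an adapted basis of $T_x\Sigma$, so that
$\sum_ib_i=d_\Sigma(x)\leq d-1$. It suffices to show that $a\leq d-1/2$.
Since $s\leq3$, we have $a_i=b_i$ unless $b_i=1$ and $s=3$, and then $a_i=3/2$.
If this exception occurs for at most one index, then
$a\leq d_\Sigma(x)+1/2\leq d-1/2$. Otherwise $p=2$, $s=3$ and $a=3$,
while $d\geq4$ by \eqref{ds}.
\qed
\vskip.2cm

Corollary~\ref{negl} now follows from Lemma~\ref{density}.

\begin{Rem}{\rm
The exponents $a_i$ in Proposition~\ref{lower} cannot be replaced by the degrees $b_i$.
In exponential coordinates associated with $(X_1,\ldots,X_4)$, consider the paraboloid
$\Sigma=\{x_3=0,\ x_4=x_1^2+x_2^2\}$, for which $d_\Sigma(0)=2$.
By homogeneity, $|x_4|\leq Cr^3$ on $D_{0,r}$, hence
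$\mu_2(\Sigma\cap D_{0,r})=O(r^3)$ as $r\to0^+$.}
\end{Rem}

\begin{Rem}\label{groups}{\rm
The brackets of $\E$ played no role. The proofs of Lemma~\ref{basis} and
Proposition~\ref{lower} hold for every $p$ in any graded group with a homogeneous
distance. One only replaces $2\ep$ with $\sqrt n\,\ep$ in the proof of
Lemma~\ref{path}, where $n$ is the dimension of the group.
The final count uses only $s\leq3$ and $p\leq2$, so Theorem~\ref{main} and
Corollary~\ref{negl} hold in all graded groups of step at most three.
When $s\leq2$, an adapted basis gives $a=d_\Sigma(x)$ for every $p$. In two step
groups, this is the lower bound at $x$ in Theorem~1.1 of \cite{Mag10}.}
\end{Rem}

\begin{Rem}\label{holder}{\rm
If $\Sigma$ is only $C^{1,\alpha}$, with $0<\alpha\leq1$, then $|u|^2$ becomes
$|u|^{1+\alpha}$ in \eqref{three}, and Proposition~\ref{lower} holds with
$a_i=\max\{b_i,s/(1+\alpha)\}$. Let $p\leq2$, $d_\Sigma(x)<d$ and $\alpha>1/2$, and take
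an adapted basis. Since $s/(1+\alpha)<2$, we have $a_i<b_i+1$. If $a_i>b_i$ for at most
one index, then $a<d_\Sigma(x)+1\leq d$. Otherwise $p=2$ and \eqref{ds} gives
\[
a=\frac{2s}{1+\alpha}<\frac{4s}{3}\leq s+1\leq d.
\]
Thus \eqref{limit} holds whenever $\alpha>1/2$. For surfaces of degree three we have
$s\leq2$ and $b_1=b_2=1$, so $a\leq4/(1+\alpha)$ and $\alpha>1/3$ suffices.
For surfaces of degree $d=3,4$, we have recovered the known range $\alpha>(d-2)/d$
that appears in Theorem~1.1 of \cite{CEM}.}
\end{Rem}

\end{document}
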